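\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corl}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem*{rems}{Remarks}
\newtheorem*{thmA}{Theorem A}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\spm}{\operatorname{spm}}

\begin{document}
\title{The splitting multiplicity of Walsh filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the filtration of Walsh Brownian motion with $N\geq2$ rays has splitting multiplicity exactly $N$. We also compute this invariant for countable families of independent Brownian motions on metric graphs and for Brownian motion on compact real trees. In every separable filtration, Barlow's bound on the multiplicity is shown to hold outside a countable set of times.
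\end{abstract}
\textbf{Key words}: Walsh Brownian motion, Honest time, Splitting multiplicity, Metric graph, Real tree.\\
\textbf{AMS Subject Classification}: Primary 60G07; Secondary 60J60, 60J65.

\section{Introduction and main results.}
Walsh Brownian motion \cite{W} moves on $N$ half lines glued at their origin. Its distance to the origin is a reflected Brownian motion, and each excursion chooses a ray independently, with fixed positive probabilities. Barlow, Pitman and Yor \cite{BPY} proved that all martingales of its filtration are stochastic integrals with respect to one Brownian motion. To compare this filtration with the Brownian one, they introduced the invariant recalled below.

Throughout, $(\Omega,\mathcal A,\PP)$ is a Lebesgue space, so that $L^1(\PP)$ is separable, and filtrations are complete and right-continuous.

\begin{defin}(Splitting multiplicity.)\\
A finite random time $L$ is honest for $\F=(\F_t)_{t\geq0}$ if, for each $t>0$, it coincides on $\{L<t\}$ with an $\F_t$-measurable variable. Let $\F_L$ (respectively $\F_{L+}$) be generated by the values at $L$ of optional (respectively progressive) processes. Let $\Mult(L)$ be the essential supremum, over the finite partitions $\mathcal Q\subset\F_{L+}$ of $\Omega$, of
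$$\sharp\{A\in\mathcal Q:\PP(A|\F_L)>0\}.$$
The splitting multiplicity $\spm(\F)$ is the least $k\leq\infty$ such that $\Mult(L)\leq k$ a.s. for every honest time $L$.
\end{defin}

Thus $\spm(\F)\leq k$ means that, for every honest $L$, the $\sigma$-field $\F_{L+}$ is generated by $\F_L$ and a partition into $k$ events. The last zero before a fixed time shows that Walsh's filtration has multiplicity at least $N$ \cite{BPY}. Barlow conjectured that the Brownian filtration has multiplicity $2$. Tsirelson \cite{Ts} proved that Walsh's filtration is not Brownian when $N\geq3$, and his method led to a proof of the conjecture.

\begin{thmA}\cite{BEKSY}
If $L$ is an honest time for the natural filtration $\F$ of a Brownian motion in $\R^p$, then $\F_{L+}$ is generated by $\F_L$ and at most one event.
\end{thmA}

A short proof of Tsirelson's theorem was later found by De Meyer \cite{DeM}. It is also shown in \cite{BEKSY} that a Walsh process with at least three rays can live in the filtration of another one only by aggregation of rays. These results do not give the multiplicity of Walsh's filtration itself. The last one concerns only those honest times that come from a second Walsh process. Theorem A rests on a perturbation of the filtration which, by Tsirelson's theorem, does not exist when $N\geq3$. We have found no upper bound for this multiplicity in the literature. Our aim is to determine it, and we do so for a much larger class of processes.

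\begin{defin}(Brownian motion on a metric graph.)\\
A metric graph is a connected, locally finite graph whose edges are segments or half lines, with lengths bounded away from $0$. Each vertex carries a probability vector with positive entries, called weights, indexed by the directions leaving it. Brownian motion on the graph is the diffusion which is a linear Brownian motion inside the edges, and a Walsh Brownian motion with the given weights near each vertex. Its starting point is deterministic.
\end{defin}

\begin{thm}\label{graphs}
Let $(X^j)_{j\in I}$ be a nonempty, finite or countable family of independent Brownian motions on metric graphs $G_j$. Let $\F$ be the filtration they generate, and $D$ the supremum of the degrees of the vertices of all the $G_j$. Then
$$\spm(\F)=\max(2,D).$$
In particular, the filtration of Walsh Brownian motion with $N\geq2$ rays has splitting multiplicity $N$.
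\end{thm}

Next, let $\T$ be a compact real tree with more than one point, and $\nu$ a finite measure with full support. Brownian motion on $(\T,\nu)$ is the diffusion associated with the form $\frac12\int|\nabla f|^2$, integrated against length, on $L^2(\nu)$ (see \cite{Al,AEW,Cr}). The degree of $x\in\T$ is the number of components of $\T\setminus\{x\}$.

\begin{thm}\label{trees}
The filtration of Brownian motion on $(\T,\nu)$, started at any point, has splitting multiplicity equal to the supremum of the degrees of the points of $\T$. In particular, the multiplicity is $3$ for almost every realization of Aldous's continuum random tree.
\end{thm}

\begin{rems}
(1) By Theorem \ref{graphs}, infinitely many independent Walsh processes with $N\geq2$ rays, together with an infinite-dimensional Brownian motion, generate a filtration which carries no Walsh Brownian motion with $N+1$ rays.\\
(2) The maximum in Theorem \ref{graphs} does not come from a general formula for independent products. There is a filtration of multiplicity $2$ whose $n$-th power has multiplicity at least $n$ (Remark \ref{sticky}).
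\end{rems}

We also prove two results for arbitrary filtrations, with or without jumps. The first says that Barlow's bound can fail only on a countable set of times. It is an analogue of Moore's theorem \cite{Mo} that a family of disjoint triods in the plane is countable.

\begin{thm}\label{countable}
For every filtration there is a sequence of honest times $(L_j)_{j\geq1}$ such that, for every honest time $L$,
$$\{\Mult(L)\geq3\}\subset\bigcup_{j\geq1}\{L=L_j\}\quad a.s.$$
\end{thm}

The second is the main tool for the upper bounds. Recall that $\G$ is immersed in $\F$ if every $\G$-martingale is an $\F$-martingale.

\begin{thm}\label{filter}
Let $k\geq2$.\\
(1) Let $L$ be honest for $\F$, and let $\theta$ be $\F_{L+}$-measurable, independent of $\F_L$ and uniform on $\{1,\dots,n\}$. If $\G$ is immersed in $\F$ and $\spm(\G)\leq k$, then
\begin{equation}\label{sharp}
E\Big[\sum_{i=1}^n\PP(\theta=i|\G_\infty)^2\Big]\leq\frac kn .
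\end{equation}
(2) If $(\G^m)$ is an increasing sequence of filtrations immersed in $\F$, with $\spm(\G^m)\leq k$ and $\bigvee_m\G^m_\infty=\F_\infty$, then $\spm(\F)\leq k$.
\end{thm}

The bound (\ref{sharp}) is attained for all $2\leq k\leq n$. Take for $\theta$ the ray at time $1$ of a Walsh process started at $0$ with $n$ equal weights, and let $\G$ be generated by the process obtained by merging $n-k+1$ rays. The technique of describing a conditional law by weights attached to the excursions of a coarser process belongs to the theory of flows of kernels \cite{LR}, and was developed for Walsh Brownian motion by Hajri \cite{H}. In the proof of (\ref{sharp}), such weights are attached to honest times of $\G$.

Finally, the same analysis extends the comparison of Walsh filtrations in \cite{BEKSY} from stars to all graphs, when the weights are equal.

\begin{thm}\label{iso}
Let $G,G'$ be metric graphs with equal weights at each vertex, and suppose that $G$ has a vertex of degree at least $3$. The filtrations of the Brownian motions started at $o\in G$ and $o'\in G'$ are isomorphic if and only if there is an isometry between the universal covers of $G$ and $G'$ which sends a lift of $o$ to a lift of $o'$.
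\end{thm}

Section 2 contains a reformulation of the multiplicity that is convenient for localization and time changes. Theorems \ref{countable} and \ref{filter} are proved in Section 3, and Theorems \ref{graphs} and \ref{trees} in Section 4. The main difficulty there comes from the zeros of a Walsh process at which no excursion begins. Given $\F_L$, the time $L$ might be such a zero with positive probability and the beginning of an excursion otherwise, and the two multiplicities could then add up. We exclude this by considering three independent copies of the excursion process. Theorem \ref{iso} is proved in Section 5.

\section{Honest times and splittings.}
\subsection{Optional processes and clocks.}
We use the general theory of processes \cite{DM} and identify indistinguishable processes. The monotone class theorem, applied to optional projections, gives the following fact.
\begin{itemize}
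\item[(O)] Let $\mathcal V$ be a class of bounded variables which is stable under products and generates $\F_\infty$. The optional $\sigma$-field is generated by the process $t$ and the c\`adl\`ag martingales $E[V|\F_t]$, $V\in\mathcal V$.
\end{itemize}
A \emph{clock} is a continuous, nondecreasing, adapted process $C$ with $C_0=0$ and $C_\infty=\infty$. We associate with it
$$\tau_u=\inf\{t:C_t>u\},\qquad \hat\F_u=\F_{\tau_u}.$$
We say that $\G$ is \emph{immersed in $\F$ along $C$} if $(M_{C_t})$ is an $\F$-martingale for every bounded c\`adl\`ag $\G$-martingale $M$. Ordinary immersion is the case $C_t=t$.

\begin{lemma}\label{clock}
Let $\G$ be immersed in $\F$ along $C$, and let $K$ be a regular conditional probability given $\G_\infty$.\\
(i) If $Y$ is $\G$-optional, then $(Y_{C_t})$ is $\F$-optional.\\
(ii) $\G_u\subset\hat\F_u$, and $K(A)$ is $\G_u$-measurable for all $A\in\hat\F_u$.\\
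(iii) If $Y$ is bounded and $\hat\F$-optional, then $\bar Y_u=\int Y_u\,dK$ is $\G$-optional.
\end{lemma}
\begin{proof}
(i) follows from (O). By optional stopping, $M_u=E[M_\infty|\hat\F_u]$ for every bounded $\G$-martingale $M$. This gives $\G_u\subset\hat\F_u$. It also gives $E[1_AM_\infty]=E[1_AM_u]=E[\PP(A|\G_u)M_\infty]$ for $A\in\hat\F_u$, which proves (ii). If $Y$ is bounded, c\`adl\`ag and adapted, then $\bar Y$ is c\`adl\`ag by dominated convergence and adapted by (ii). The monotone class theorem gives (iii).
\end{proof}

\subsection{Splittings.}
\begin{defin}
An $n$-splitting of $\F$ is a triple of random variables $(L,\theta,w)$, with $L\in\R_+$, $\theta\in\{1,\dots,n\}$ and $w$ bounded and nonnegative, such that:
\begin{itemize}
\item[(S1)] for each $t>0$, $(L,\theta)$ coincides on $\{w>0,L<t\}$ with an $\F_t$-measurable variable;
\item[(S2)] for each bounded optional $Y$, $E[w1_{\{\theta=i\}}Y_L]$ does not depend on $i$.
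\end{itemize}
The splitting is null if $w=0$ a.s.
\end{defin}
The three variables need not be $\F_\infty$-measurable. If $O$ is an optional set, $(L,\theta,w1_O(L))$ is again a splitting. By (S2), for nonnegative optional processes $Y^1,\dots,Y^n$,
\begin{equation}\label{key}
E[wY^\theta_L]=\frac1nE\Big[w\sum_{i=1}^nY^i_L\Big].
\end{equation}
In particular, for any optional processes $V^1,\dots,V^k$,
\begin{equation}\label{guess}
E\big[w;\ \theta\in\{V^1_L,\dots,V^k_L\}\big]\leq\frac knE[w].
\end{equation}

\begin{lemma}\label{rep}
Suppose that (S1) holds.\\
(i) There are a closed optional set $\Gamma$ containing $0$, and processes $\eta$ (predictable) and $\zeta$ (progressive) with values in $\{1,\dots,n\}$, such that a.s. on $\{w>0\}$
$$L=\max\Gamma,\qquad \eta_t=\theta\ \textrm{ for all }t>L,\qquad \zeta_L=\theta.$$
(ii) For any clock $C$, the triple $(C_L,\theta,w)$ satisfies (S1) for $\hat\F$.
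\end{lemma}
\begin{proof}
For each dyadic $r\geq0$, choose an $\F_r$-measurable $(L_r,\theta_r)$, with $0\leq L_r\leq r$, which equals $(L,\theta)$ on $\{w>0,L<r\}$. The process $\lambda_t=\inf_{r>t}\sup_{r'\leq r}L_{r'}$ is adapted, nondecreasing and right-continuous, and $\lambda_t\leq t$. On $\{w>0\}$ it equals $L$ for $t\geq L$. We take $\Gamma=\{t:\lambda_t=t\}$.

Let $r_m^-(t)$ and $r_m^+(t)$ be the multiples of $2^{-m}$ nearest to $t$ that are respectively strictly smaller and strictly larger than $t$. We take $\eta_0=1$, $\eta_t=\limsup_m\theta_{r^-_m(t)}$ and $\zeta_t=\limsup_m\theta_{r^+_m(t)}$. The last process is progressive because $\F$ is right-continuous.

For (ii), note that on $\{w>0,C_L<u\}$ we have $L<\tau_u$, so that $(L,\theta)=(\lambda_{\tau_u},\eta_{\tau_u})$.
\end{proof}

With $w=1$, the lemma shows that an honest time is the largest element of a closed optional set. Conversely, the largest element of a bounded closed optional set containing $0$ is honest. We recall two more classical facts about an honest time $L$.
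\begin{itemize}
\item[(H)] A random vector is $\F_{L+}$-measurable if and only if, for each $t$, it coincides on $\{L<t\}$ with an $\F_t$-measurable one.
\item[(M)] If $\Mult(L)\leq k$ a.s., then for every $\F_{L+}$-measurable random vector $c$ there are optional processes $V^l$ such that $c\in\{V^1_L,\dots,V^k_L\}$ a.s.
\end{itemize}
Fact (H) follows from the construction of $\zeta$. Fact (M) holds because the conditional law of $c$ given $\F_L$ is supported by at most $k$ points.

\begin{lemma}\label{crit}
(i) For an honest time $L$, the event $\{\Mult(L)\geq n\}$ is a.s. a countable union of events $\{w>0\}$, where the $(L,\theta,w)$ are $\F_\infty$-measurable $n$-splittings.\\
(ii) $\spm(\F)\geq n$ if and only if $\F$ has a non-null $n$-splitting.\\
(iii) If $\G$ is immersed in $\F$, then $\spm(\G)\leq\spm(\F)$.
\end{lemma}
\begin{proof}
(i) The event is a countable union of events $\{\pi_1\cdots\pi_n>0\}$, where $\pi_i=\PP(A_i|\F_L)$ and $(A_1,\dots,A_n)$ is a partition in $\F_{L+}$. On $A_i$, put $\theta=i$ and $w=\prod_{j\neq i}\pi_j$. Then $E[w1_{\{\theta=i\}}|\F_L]=\pi_1\cdots\pi_n$, and $\{w>0\}=\{\pi_1\cdots\pi_n>0\}$ a.s. Property (S1) comes from (H).

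(ii) One implication follows from (i). Conversely, let $(L,\theta,w)$ be non-null. We may assume that $L\leq r$ on $\{w>0\}$, for some constant $r$. The time $L^*=\max(\Gamma\cap[0,r])$ is honest, and $(L,\theta)=(L^*,\zeta_{L^*})$ on $\{w>0\}$. If $\spm(\F)\leq n-1$, then (M) and (\ref{guess}) give $E[w]\leq\frac{n-1}nE[w]$, a contradiction.

(iii) A $\G_\infty$-measurable splitting of $\G$ is a splitting of $\F$, since $Y$ can be replaced in (S2) by the process $\bar Y$ of Lemma \ref{clock}.
\end{proof}

\begin{lemma}\label{local}
Let $T\geq s$ be a stopping time of two filtrations $\F$ and $\HH$. Suppose that $\F_t$ and $\HH_t$ have the same trace on $\{t<T\}$ for all $t\geq s$. Then a splitting of $\F$ such that $s\leq L<T$ on $\{w>0\}$ is a splitting of $(\HH_t)_{t\geq s}$.
\end{lemma}
\begin{proof}
If $Y$ is c\`adl\`ag and $\HH$-adapted, then $Y1_{[s,T[}$ is c\`adl\`ag and $\F$-adapted. This gives (S2). For rational $r>s$, choose an $\HH_r$-measurable $(L_r,\theta_r)$ equal to $(L,\theta)$ on $\{w>0,L<r<T\}$. On $\{w>0,L<t\}$, the pair $(L,\theta)$ is the limit of $(L_r,\theta_r)$ as $r$ increases strictly to $t\wedge T$. This gives (S1).
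\end{proof}

\subsection{Last exits from a point.}
The two lemmas of this paragraph go back to \cite{BPY} for a single Walsh process.

Let $X$ be a Brownian motion on a metric graph or on a real tree, which is strong Markov for $\F$. Fix a point $v$, and points $y_1,\dots,y_d$ close to $v$ in distinct directions. On a graph we use all the directions at $v$. Starting from $v$, the first of these points to be hit is $y_i$ with a probability $\alpha_i>0$.

Let $\sigma$ be a stopping time such that $X_\sigma=v$ on $\{\sigma<\infty\}$, and let $S$ be the first time after $\sigma$ spent in $\{y_1,\dots,y_d\}$. On $\{\sigma<\infty\}$, let $g$ be the last visit to $v$ before $S$, and write $X_S=y_\kappa$. Elsewhere put $g=0$ and $\kappa=1$.

\begin{lemma}\label{lower}
$(g,\kappa,1_{\{\sigma<\infty\}}/\alpha_\kappa)$ is a $d$-splitting of $\F$.
\end{lemma}
\begin{proof}
On $\{\sigma<\infty,g<t\}$, the time $g$ is the last visit to $v$ before $t\wedge S$, and $\kappa$ is the direction of $X_{t\wedge S}$. This is (S1). Let $U$ be a stopping time and $U'=\inf\{t\geq U\vee\sigma:X_t=v\}$. Then $\{\sigma<\infty,U\leq g\}=\{U'<S\}$, and the strong Markov property gives $\PP(U'<S,\kappa=i)=\alpha_i\PP(U'<S)$. So (S2) holds for $Y=1_{[U,\infty[}$. These processes are stable under products and generate the optional $\sigma$-field.
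\end{proof}

\begin{lemma}\label{germ}
Let $X$ be a Brownian motion on a metric graph started at $v$, take $\sigma=0$, and let the $y_i$ be at the same distance from $v$. Let $B$ be a Brownian motion in $\R^p$, $p\geq0$. Suppose that $\F$ is generated by $\F_0$, $X$ and $B$, and that these three are independent. Then $\kappa$ is independent of $\F_g$, and $\F_{g+}=\F_g\vee\sigma(\kappa)$.
\end{lemma}
\begin{proof}
All martingales of $\F$ are continuous, so optional processes are predictable. Up to time $S$, the process $X$ is a Walsh Brownian motion. Let
$$Q_t=(\operatorname{dist}(v,X_{g+t}),\,B_{g+t}-B_g),$$
stopped at $t=S-g$. We apply the compensation formula of excursion theory and Williams's decomposition (\cite{RY}, Chapters VII and XII). They show that $\F_g$, $\kappa$ and $Q$ are independent, and that $Q$ is the stopped pair formed by a three-dimensional Bessel process and an independent Brownian motion. In particular, $Q$ obeys Blumenthal's law.

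Let $c$ be $\F_{g+}$-measurable and $\delta>0$. For rational $r$, on $\{g<r<(g+\delta)\wedge S\}$, fact (H) shows that $c$ is a function of $\F_0$ and of the path of $(X,B)$ up to time $r$. Hence $c$ is measurable for $\F_g\vee\sigma(\kappa)\vee\sigma(Q_t,t\leq\delta)$. By independence, the intersection over $\delta$ commutes with this supremum (\cite{LiR}, Lemma 2). Therefore $c$ is $\F_g\vee\sigma(\kappa)$-measurable. The converse inclusion follows from (H).
\end{proof}

\section{Comparison of splittings.}
To an $n$-splitting we associate the random vector $\xi=we_\theta\in\R^n$, where $(e_i)$ is the canonical basis. For two such vectors, in the $\ell^1$ norm,
\begin{equation}\label{norm}
|\xi-\xi'|=w+w'-2(w\wedge w')1_{\{\theta=\theta'\}}.
\end{equation}

\subsection{Two splittings of the same filtration.}
The next proposition is a weighted form of De Meyer's argument \cite{DeM}: the later of two labels can match the earlier one only by chance.

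\begin{prop}\label{two}
Let $(L,\theta,w)$ and $(L',\theta',w')$ be $n$-splittings of $\F$, where $L$ and $L'$ are honest. Then
$$\Big(1-\frac2n\Big)E[w+w';L\neq L']\leq E|\xi-\xi'|.$$
\end{prop}
\begin{proof}
Let $\Gamma'$ be a closed optional set with largest element $L'$, and let $\eta'$ be given by Lemma \ref{rep}. On $\{w'>0,L'<L\}$, we have $L\notin\Gamma'$ and $\theta'=\eta'_L$. By (\ref{key}),
$$E[w\wedge w';\theta=\theta',L'<L]\leq E[w;L\notin\Gamma',\theta=\eta'_L]=\frac1nE[w;L\notin\Gamma']\leq\frac1nE[w;L\neq L'].$$
Add the symmetric inequality, and integrate (\ref{norm}) over $\{L\neq L'\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{countable}]
Consider all the $3$-splittings whose time is honest. Since $L^1$ is separable, there is a sequence $(L_j,\theta_j,w_j)$ of them whose vectors $\xi_j$ are dense among the vectors of all of them. For any such splitting $(L,\theta,w)$, Proposition \ref{two} gives
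$$E[w;L\neq L_j\textrm{ for all }j]\leq3\inf_jE|\xi-\xi_j|=0.$$
We conclude by Lemma \ref{crit} (i).
\end{proof}

\subsection{Filtering of a splitting.}
In this paragraph, $\G$ is immersed in $\F$ along a clock $C$, and $K$ is a regular conditional probability given $\G_\infty$. We equip $\Omega^2$ with the symmetric measure $\PP(d\omega)K(\omega,d\omega')$. Primed variables are functions of $\omega'$.

\begin{prop}\label{main}
If $\spm(\G)\leq k$ and $k\geq2$, then every $n$-splitting of $\F$ satisfies
$$E[w\wedge w';\theta=\theta']\leq\frac knE[w].$$
\end{prop}
\begin{proof}
Put $R=C_L$. By Lemma \ref{rep}, $(R,\theta,w)$ satisfies (S1) for $\hat\F$. Let $\Gamma$ and $\eta$ be the corresponding $\hat\F$-optional set and process. By Lemma \ref{clock} (iii), the processes
$$q_u=K(u\in\Gamma),\qquad a^i_u=K(u\notin\Gamma,\eta_u=i)$$
are $\G$-optional, and $\sum_ia^i=1-q$. By Lemma \ref{clock} (i), formula (\ref{key}) applies to $\G$-optional processes evaluated at $R$.

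On $\{w'>0,R'<R\}$, we have $R\notin\Gamma'$ and $\theta'=\eta'_R$. Using the symmetry between the two copies, we get
\begin{equation}\label{off}
E[w\wedge w';\theta=\theta',R\neq R']\leq2E[wa^\theta_R]=\frac2nE[w(1-q_R)].
\end{equation}
Now put $m^i(u)=K(w>0,R=u,\theta=i)$, so that
$$E[w\wedge w';\theta=\theta',R=R']\leq E[w\,m^\theta(R)].$$
In view of (\ref{off}) and $k\geq2$, it remains to prove that
\begin{equation}\label{on}
E[w\,m^\theta(R)]\leq\frac knE[wq_R].
\end{equation}

\noindent\textbf{Step 1.} \emph{There are $\G$-honest times $\gamma_1,\gamma_2,\dots$ such that a.s. every $u$ with $\sum_im^i(u)>0$ is one of them.}

Let $g_v=\max(\Gamma\cap[0,v])$. For a rational $\delta>0$, put
$$A_v=\{u:K(g_v=u)>\delta\}.$$
This is a finite subset of $[0,v]$, and it is $\G_v$-measurable by Lemma \ref{clock} (ii). Let $u^l_v$ be its $l$-th smallest element, or $v$ if there is none. For a rational $r>0$, put $\gamma=u^l_r$ if $u^l_v=u^l_r$ for all rational $v\in\,]u^l_r,r[$, and $\gamma=r$ otherwise. Then $\gamma$ is $\G_r$-measurable. For $t<r$, it coincides on $\{\gamma<t\}$ with the lower limit of $u^l_v$ as $v\uparrow t$ along the rationals. So $\gamma$ is $\G$-honest.

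For each $x$, the event $\{g_v=x\}$ decreases as $v\geq x$ increases, and it contains $\{w>0,R=x\}$. Suppose that $\sum_im^i(u)>\delta$. Then $u\in A_v$ for all $v\geq u$. Moreover, the finite set $A_v\cap[0,u]$ decreases in $v\geq u$, so it is constant on some interval $]u,r]$ with $r$ rational. If $l$ is its cardinality on that interval, then $u=\gamma$. We let $(\delta,l,r)$ vary to obtain the required sequence.

\smallskip
\noindent\textbf{Step 2.} \emph{For each $\G$-honest time $\gamma$, there are nonnegative $\G$-optional processes $b^1,\dots,b^n$ such that $\sum_ib^i\leq kq$ and $m^i(\gamma)\leq b^i_\gamma$ a.s.}

Let
$$B_i=\{\gamma\in\Gamma,\ \eta_s\to i\textrm{ as }s\downarrow\gamma\textrm{ strictly along the rationals}\},\qquad c_i=K(B_i).$$
The $B_i$ are disjoint subsets of $\{\gamma\in\Gamma\}$, and $B_i$ contains $\{w>0,R=\gamma,\theta=i\}$. Since $\gamma$ is constant under $K(\omega,\cdot)$, we have $m^i(\gamma)\leq c_i$ and $\sum_ic_i\leq q_\gamma$.

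On the event $\{\gamma<t\}\in\G_\infty$, the set $B_i$ coincides with an element of $\hat\F_t$. By Lemma \ref{clock} (ii), $c_i$ coincides there with a $\G_t$-measurable variable. So $c=(c_1,\dots,c_n)$ is $\G_{\gamma+}$-measurable by (H). By (M), $c\in\{V^1_\gamma,\dots,V^k_\gamma\}$ for some $\G$-optional processes $V^l$ with values in $\R_+^n$. We take
$$b=\sum_{l=1}^kV^l1_{\{|V^l|\leq q\}}.$$

\noindent\textbf{Step 3.} \emph{One process $b$ can be used for $\gamma_1,\dots,\gamma_J$ simultaneously.}

Let $\Gamma_j$ be a closed $\G$-optional set containing $0$, with largest element $\gamma_j$. For each nonempty $A\subset\{1,\dots,J\}$, the time $\gamma_A=\max\bigcap_{j\in A}\Gamma_j$ is $\G$-honest. Let $b^A$ be the process given for it by Step 2. Put $A(u)=\{j\leq J:u\in\Gamma_j\}$, and define $b_u=b_u^{A(u)}$, with $b_u=0$ if $A(u)$ is empty. Then $b$ is optional and $\sum_ib^i\leq kq$.

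If $u=\gamma_j$, the intersection of the sets indexed by $A(u)$ contains $u$ and is contained in $\Gamma_j\subset[0,u]$. Hence $u=\gamma_{A(u)}$, and $m^i(u)\leq b^i_u$. By (\ref{key}),
$$E[w\,m^\theta(R);R\in\{\gamma_1,\dots,\gamma_J\}]\leq E[wb^\theta_R]\leq\frac knE[wq_R].$$
Letting $J\to\infty$ and using Step 1, we obtain (\ref{on}).
\end{proof}

\begin{corl}\label{limit}
Let $k\geq2$. For each $m$, let $\G^m$ be immersed in $\F$ along a clock $C^m$, with $\spm(\G^m)\leq k$. If $E[V|\G^m_\infty]\to V$ in $L^1$ for all $V\in L^1(\F_\infty)$, then $\spm(\F)\leq k$.
\end{corl}
\begin{proof}
Take an $\F_\infty$-measurable $(k+1)$-splitting. Proposition \ref{main} for $\G^m$, together with (\ref{norm}), gives
$$\frac2{k+1}E[w]\leq E|\xi-\xi'|\leq2E\big|\xi-E[\xi|\G^m_\infty]\big|.$$
The last term tends to $0$, so the splitting is null. Now apply Lemma \ref{crit} (i).
\end{proof}

Part (1) of Theorem \ref{filter} is Proposition \ref{main} with $w=1$ and $C_t=t$. Part (2) is a special case of Corollary \ref{limit}.

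\section{Computation of the multiplicity.}
\subsection{Poissonian filtrations.}
We call a filtration $\mathcal P$ \emph{Poissonian} if there is a $\mathcal P$-Poisson point process, with a $\sigma$-finite characteristic measure, which together with $\mathcal P_0$ generates $\mathcal P_\infty$. A finite independent product of Poissonian filtrations is Poissonian.

\begin{lemma}\label{poisson}
If $\mathcal P$ is Poissonian, then $\spm(\mathcal P)\leq2$.
\end{lemma}
\begin{proof}
Exhaust the space of marks by increasing sets $E_m$ of finite measure. Let $\G^m$ be generated by $\mathcal P_0$ and the points with marks in $E_m$. It is immersed in $\mathcal P$. By Corollary \ref{limit}, it suffices to prove that $\G=\G^m$ has multiplicity $1$.

Let $T_0=0$, and let $T_1<T_2<\cdots$ be the times of these points. On $\{T_j\leq r<T_{j+1}\}$, the $\sigma$-fields $\G_r$ and $\G_{T_j}$ have the same trace. Let $L$ be honest and let $c$ be $\G_{L+}$-measurable. By (H), on $\{T_j\leq L<T_{j+1}\}$ we have $c=\lim_{r\downarrow L}c_{j,r}$, where $r$ is rational and $c_{j,r}$ is $\G_{T_j}$-measurable. On that event $c$ is thus a function of $L$ and $\G_{T_j}$. Hence $c$ is $\G_L$-measurable.
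\end{proof}

For $n=1$, condition (S2) is empty. A $1$-splitting is therefore a pair $(L,w)$ satisfying (S1). It defines a finite measure $\mu(Y)=E[wY_L]$ on the optional $\sigma$-field.

\begin{lemma}\label{tensor}
Suppose that, for some $1$-splitting of $\F$, the measure $\mu$ is not singular to $dt\otimes\PP$ on the optional $\sigma$-field. Then, for every $n$, the product of $n$ independent copies of $\F$ has multiplicity at least $n$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be given by Lemma \ref{rep}. It carries $\mu$. By the Lebesgue decomposition, after multiplying $w$ by the value at $L$ of a suitable optional process, we may assume that
$$E[wY_L]=E\int_0^\infty Y_th_t\,dt,\qquad 0\leq h\leq1_\Gamma,\qquad E[w]>0,$$
with $h$ optional. Take $n$ independent copies, indexed by superscripts, and put
$$w_i=w^i\prod_{j\neq i}h^j_{L^i},\qquad \Gamma^*=\bigcap_{j=1}^n\Gamma^j.$$
On $\{w_i>0\}$, we have $L^i=\max\Gamma^i=\max\Gamma^*$.

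The law of $L^i$ under $w^i\cdot\PP$ has no atom. For $j\neq i$, the set $\Gamma^j$ is independent of $(L^i,w^i)$, and only countably many of its points are isolated from the right. Hence, a.s. on $\{w_i>0\}$, the time $L^i$ is not isolated from the right in $\Gamma^j$ for any $j\neq i$. It follows that the events $\{w_i>0\}$ are a.s. disjoint.

Define $(L^*,\theta,w^*)=(L^i,i,w_i)$ on $\{w_i>0\}$, and $(0,1,0)$ elsewhere. On $\{w^*>0,L^*<t\}$, we have $L^*=\max(\Gamma^*\cap[0,t])$, and $\theta$ is the only $j$ such that $\Gamma^j$ does not meet $]L^*,t]$. So (S1) holds.

By (O), it suffices to check (S2) for $Y=Y^1\cdots Y^n$, where $Y^j$ is bounded and optional for the $j$-th copy. With $\phi_j(t)=E[h^j_tY^j_t]$, independence gives
$$E[w_iY_{L^i}]=E\Big[w^iY^i_{L^i}\prod_{j\neq i}\phi_j(L^i)\Big]=\int_0^\infty\prod_{j=1}^n\phi_j(t)\,dt.$$
This does not depend on $i$, and it is positive for $Y=1$. We conclude by Lemma \ref{crit} (ii).
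\end{proof}

Applying Lemma \ref{poisson} to three independent copies, we obtain

\begin{corl}\label{singular}
Let $(L,w)$ be a $1$-splitting of a Poissonian filtration. There is an optional set $O$ such that $\int_0^\infty1_O(t)\,dt=0$ a.s. and $L\in O$ a.s. on $\{w>0\}$.
\end{corl}

\subsection{Splittings at the zeros of Walsh Brownian motion.}
Let $Z$ be a Walsh Brownian motion with $d\geq1$ rays, and $B$ a Brownian motion in $\R^p$, $p\geq0$. Let $\HH$ be generated by $\HH_0$, $Z$ and $B$. We assume that, given $\HH_0$, these are two independent processes started at $Z_0$ and $B_0$.

\begin{prop}\label{zeros}
Let $n>\max(2,d)$. Every $n$-splitting of $\HH$ such that $Z_L=0$ on $\{w>0\}$ is null.
\end{prop}
\begin{proof}
Let $\Lambda$ be the set of zeros of $Z$ at which an excursion begins.

\smallskip
\noindent\textbf{Step 1.} \emph{Every $n$-splitting such that $L\in\Lambda$ on $\{w>0\}$ is null.}

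Fix $a>0$. Let $S_0$ be the first zero of $Z$, and let $]g_j,S_j[$, $j\geq1$, be the successive excursion intervals after $S_0$ on which $|Z|$ reaches $a$. Let $\zeta$ be given by Lemma \ref{rep}. Lemma \ref{germ}, applied after the stopping time $S_{j-1}$, provides optional processes $V^{j,l}$ such that
$$\zeta_{g_j}\in\{V^{j,1}_{g_j},\dots,V^{j,d}_{g_j}\}\quad a.s.$$
Put $V^l=\sum_jV^{j,l}1_{[S_{j-1},S_j[}$. By (\ref{guess}),
$$E[w;L\in\{g_1,g_2,\dots\}]\leq\frac dnE[w].$$
As $a\downarrow0$, the left side increases to $E[w]$. Since $d<n$, we get $E[w]=0$.

\smallskip
\noindent\textbf{Step 2.} \emph{The excursion filtration.}

Take as clock the local time $\ell$ of $|Z|$ at $0$, and let $\hat\HH_u=\HH_{\tau_u}$. Mark each excursion of $Z$ with the increments of $B$ during its interval. Indexed by local time, the marked excursions form an $\hat\HH$-Poisson point process. Together with $\hat\HH_0$, they generate $\HH_\infty$: indeed, the zero set of $Z$ has Lebesgue measure $0$, so $dB=1_{\{Z\neq0\}}dB$. Thus $\hat\HH$ is Poissonian.

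We need three more facts.
\begin{itemize}
\item[(a)] If $Z_t=0$ and $t\notin\Lambda$, then $t=\tau_{\ell_t}$.
\item[(b)] Every $\hat\HH$-optional process has the form $(Y_{\tau_u})$, with $Y$ optional for $\HH$.
\item[(c)] If $O$ is $\HH$-optional and $\int1_O\,d\ell=0$ a.s., then $O\cap\Lambda$ is a.s. empty.
\end{itemize}
Fact (a) holds because $d\ell$ has the zero set as its support. Fact (b) follows from (O) and optional stopping, since $u=\ell_{\tau_u}$. For (c), all martingales of $\HH$ are continuous, so $O$ is predictable and the compensation formula applies.

\smallskip
\noindent\textbf{Step 3.} \emph{Separation of the two kinds of zeros.}

Let $(L,\theta,w)$ be as in the statement, and put $w_1=w1_{\{L\notin\Lambda\}}$. By Lemma \ref{rep} (ii), the triple $(\ell_L,\theta,w_1)$ satisfies (S1) for $\hat\HH$. By Corollary \ref{singular}, there is an $\hat\HH$-optional set $\hat O$, of Lebesgue measure $0$ a.s., which contains $\ell_L$ on $\{w_1>0\}$.

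By (b), there is an $\HH$-optional set $O$ with $1_O(\tau_u)=1_{\hat O}(u)$ for all $u$. By (a), $L\in O$ on $\{w_1>0\}$. On the other hand, $\int1_O\,d\ell=\int1_{\hat O}\,du=0$, so $O$ does not meet $\Lambda$ by (c). Consequently
$$w_1=w1_O(L)\quad a.s.$$
Therefore $(L,\theta,w_1)$ and $(L,\theta,w-w_1)$ are both $n$-splittings of $\HH$. The second is null by Step 1. By (a) and (b), the triple $(\ell_L,\theta,w_1)$ satisfies (S2) for $\hat\HH$. It is thus an $n$-splitting of a Poissonian filtration with $n\geq3$, and it is null by Lemma \ref{poisson}.
\end{proof}

\subsection{Brownian motions on metric graphs.}
\begin{prop}\label{finite}
Let $\F$ be generated by a finite family $X=(X^1,\dots,X^p)$ of independent Brownian motions on metric graphs. Let $(L,\theta,w)$ be an $n$-splitting with $n\geq3$. Then, a.s. on $\{w>0\}$, one of the $X^j_L$ is a vertex of degree at least $n$.
\end{prop}
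\begin{proof}
We restrict the splitting to the optional set where no coordinate is at a vertex of degree at least $n$, and we show that it is then null. On $\{w>0,L=0\}$, the label $\theta=\zeta_0$ is $\F_0$-measurable. By (\ref{guess}), $w=0$ a.s. on $\{L=0\}$.

A \emph{chart} is a product $U_1\times\cdots\times U_p$, where each $U_j$ is a bounded open interval inside an edge, except possibly one, which is a small open ball around a vertex. Planar Brownian motion does not hit points. Hence a.s. no two coordinates of $X$ are at vertices at the same positive time, and countably many charts contain all the points $X_t$, $t>0$.

For a chart $U$ and a rational $s\geq0$, let $T=\inf\{t\geq s:X_t\notin U\}$. The optional sets $[s,T[$ cover $]0,\infty[$, so we may assume that $s\leq L<T$ on $\{w>0\}$. Read in the chart, and continued after $T$ by means of independent randomness, $X$ becomes a Brownian motion in $\R^p$, or a pair $(Z,B)$ as in the previous paragraph. Let $(\HH_t)_{t\geq s}$ be generated by $\F_s$ and this process. By Lemma \ref{local}, $(L,\theta,w)$ is a splitting of $\HH$.

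First let $U$ contain no vertex. Add an independent uniform variable to $\F_s$, making it nonatomic. The resulting filtration is isomorphic to a Brownian filtration observed from time $1$ on, and $\HH$ is immersed in it. Theorem A and Lemma \ref{crit} show that the splitting is null. Using all such charts, we see that on $\{w>0\}$ one coordinate of $X_L$ is a vertex.

This vertex has degree $d<n$. In a chart centered at it, we have $Z_L=0$ on $\{w>0\}$, and Proposition \ref{zeros} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graphs}]
Every point of $G_j$ is hit with positive probability. Apply Lemma \ref{lower} at the vertices and at an interior point of an edge. By Lemma \ref{crit} (ii), $\spm(\F)\geq\max(2,D)$.

Suppose now that $D<\infty$. For a finite family, the converse inequality follows from Proposition \ref{finite} and Lemma \ref{crit} (ii). For an infinite family, the filtration generated by the first $m$ processes is immersed in $\F$ by independence, and Theorem \ref{filter} (2) applies.
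\end{proof}

\subsection{Brownian motion on a real tree.}
We use the following properties of Brownian motion $X$ on $(\T,\nu)$ (see \cite{AEW,Cr}). It is a recurrent continuous strong Markov process, and points have positive capacity. The hitting time $H_x$ of a point $x$ satisfies
\begin{equation}\label{hit}
E_y[H_x]\leq2\nu(\T)\operatorname{dist}(x,y).
\end{equation}
Let $\T'$ be a subtree spanned by finitely many points, at least two. Let $C$ be the continuous additive functional whose Revuz measure is the length measure of $\T'$. By the trace theorem (\cite{FOT}, Theorem 6.2.1), $(X_{\tau_u})$ is the Brownian motion on the metric graph $\T'$ with equal weights. Indeed, the extension of least energy of a function on $\T'$ is constant on each component of $\T\setminus\T'$, so the trace form is $\frac12\int_{\T'}|f'|^2$.

\begin{proof}[Proof of Theorem \ref{trees}]
Let $D\geq2$ be the supremum of the degrees. Lemma \ref{lower} gives $\spm(\F)\geq D$. Suppose that $D<\infty$.

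Choose a dense sequence of distinct points $x_0=X_0,x_1,x_2,\dots$. For $m\geq1$, let $\T_m$ be the subtree spanned by $V_m=\{x_0,\dots,x_m\}$. Let $C=C^m$ be the corresponding clock, and let $\G^m$ be generated by $(X_{\tau_u})$. By Theorem \ref{graphs}, $\spm(\G^m)\leq D$. We check the other two hypotheses of Corollary \ref{limit}.

\smallskip
\emph{Immersion along $C$.} The process $(X_{\tau_u})$ is Markov for $\hat\F$. So a bounded $\G^m$-martingale $M$ is an $\hat\F$-martingale, and it is continuous. The time $C_t$ is an $\hat\F$-stopping time, and $\F_t\subset\hat\F_{C_t}$. For each $u$, the variable $M_u1_{\{u<C_t\}}$ is $\F_t$-measurable. By continuity of $M$, so is $M_{C_t}$. Therefore $M_{C_t}=E[M_\infty|\F_t]$.

\smallskip
\emph{Approximation of $\F_\infty$.} Put $\sigma_0=0$, and let $\sigma_{j+1}$ be the first time after $\sigma_j$ spent in $V_m\setminus\{X_{\sigma_j}\}$. The sequence $(X_{\sigma_j})$ lists the successive points of $V_m$ visited by $(X_{\tau_u})$, so it is $\G^m_\infty$-measurable.

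Let $\delta_m$ be the supremum, over $x\in V_m$ and $y\in\T$, of the mean time needed to reach $V_m\setminus\{x\}$ from $y$. Since $\T$ is compact and has no isolated point, (\ref{hit}) gives $\delta_m\to0$. For $x\in V_m$, put $h(x)=E_x[\sigma_1]\in\,]0,\delta_m]$. By the Markov property, $E_x[\sigma_1^2]\leq2\delta_mh(x)$.

Fix $t>0$, and put
$$s_j=\sum_{i<j}h(X_{\sigma_i}),\qquad J=\min\{j:s_j\geq t\}.$$
Then $\sigma_j-s_j$ is a martingale and $J$ is a bounded stopping time, so that
$$E[(\sigma_J-s_J)^2]\leq2\delta_mE[s_J]\leq2\delta_m(t+\delta_m).$$
Hence $\sigma_J\to t$ in probability as $m\to\infty$. The $\G^m_\infty$-measurable variables $X_{\sigma_J}$ thus converge to $X_t$ in probability. It follows that $E[V|\G^m_\infty]\to V$ in $L^1$ when $V$ is a continuous function of finitely many $X_t$, and by density for all $V\in L^1(\F_\infty)$.

Corollary \ref{limit} gives $\spm(\F)\leq D$. For the continuum random tree, $D=3$ a.s. \cite{Al}.
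\end{proof}

\begin{rem}\label{sticky}
Take $\T=[0,1]$, $\nu=dx+\delta_0$ and $X_0=0$, so that $X$ is sticky at $0$. Its filtration has multiplicity $2$ by Theorem \ref{trees}. The time spent at $0$ is a local time at this point. If $L$ is the last zero before $H_1$, the compensation formula gives $E[Y_L]=c\,E\int_0^{H_1}Y_t1_{\{X_t=0\}}dt$ for some $c>0$. By Lemma \ref{tensor}, the product of $n$ independent copies has multiplicity at least $n$.
\end{rem}

\section{Isomorphism of graph filtrations.}
In this section we prove Theorem \ref{iso}. The lift of a Brownian motion to the universal cover is a Brownian motion which generates the same filtration. This proves that the condition is sufficient, and it allows us to assume that $G$ and $G'$ are trees. Suppose then that $X$ and $X'$ generate the same filtration $\F$. Since the weights are equal, we may erase the vertices of degree $2$. Let $V$ and $V'$ be the sets of vertices of degree at least $3$. Both are nonempty, by Theorem \ref{graphs}.

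\smallskip
\noindent\textbf{Step 1.} \emph{A.s., $\{t:X_t\in V\}=\{t:X'_t\in V'\}$.}

Let $\sigma$ be the first visit of $X$ to $v\in V$ from a rational time on. Lemma \ref{lower} gives a splitting with at least three labels. By Proposition \ref{finite} for $X'$, we have $X'_g\in V'$ on $\{\sigma<\infty\}$. As the points $y_i$ tend to $v$, the time $g$ tends to $\sigma$, and so $X'_\sigma\in V'$. These times $\sigma$ are dense in $\{t:X_t\in V\}$. This gives one inclusion, and the other follows by symmetry.

\smallskip
\noindent\textbf{Step 2.} \emph{Distances and edge lengths.}

Add a vertex at the midpoint of every edge joining two points of $V$, and call \emph{tips} these midpoints and the leaves. Each edge now joins a point of $V$ to a tip, or is a half line. Let $r(x)$ be the distance from $x$ to $V$. For $x\notin V$, let $\rho(x)\in\,]0,\infty]$ be the length of an edge containing $x$. We do the same in $G'$.

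Let $D_t$ be the first time after $t$ that belongs to the set of Step 1. On $\{X_t\notin V\}$, for all $a>0$,
$$E[e^{-a^2(D_t-t)/2}|\F_t]=\cosh(ar)-\sinh(ar)\tanh(a\rho),\qquad r=r(X_t),\ \rho=\rho(X_t).$$
The exponential rate of decay of the right side as $a\to\infty$ is $r$. Once $r>0$ is known, its value determines $\rho$. The same formula holds for $X'$. By continuity of the paths, a.s. $r(X_t)=r(X'_t)$ for all $t$, and $\rho(X_t)=\rho(X'_t)$ whenever $X_t\notin V$. In particular, $X$ and $X'$ visit tips at the same times.

\smallskip
\noindent\textbf{Step 3.} \emph{Matching of directions.}

For vertices $v$ of $G$ and $v'$ of $G'$, write $v\sim v'$ if the event $\{\sigma<\infty,X_\sigma=v,X'_\sigma=v'\}$ has positive probability for some stopping time $\sigma$. We claim that there is then a bijection between the edges at $v$ and those at $v'$ which preserves lengths, and under which the other endpoints are related by $\sim$.

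Condition on this event and restart time at $\sigma$. By Step 2, for small $\varepsilon$, the two processes reach distance $\varepsilon$ from $v$ and $v'$ at the same time $S$, after the same last exit time $g$. Let $\kappa$ and $\kappa'$ be their directions at time $S$. By Lemma \ref{germ},
$$\F_g\vee\sigma(\kappa)=\F_{g+}=\F_g\vee\sigma(\kappa').$$
Thus $\kappa'=\phi(\kappa)$ and $\kappa=\phi'(\kappa')$, for some $\F_g$-measurable random maps $\phi$ and $\phi'$. Each of $\kappa$ and $\kappa'$ is independent of $\F_g$ and takes all its possible values. So $\phi$ and $\phi'$ are a.s. inverse bijections.

Fix a value $\phi_0$ which $\phi$ takes with positive probability. For each edge $e$ at $v$, the event $\{\kappa=e,\kappa'=\phi_0(e)\}\in\F_S$ has positive probability. By Step 2, $e$ and $\phi_0(e)$ have the same length. Suppose that this length is finite. With positive probability, $X$ then reaches the other endpoint of $e$ before returning to $v$. At that time, by Steps 1 and 2, $X'$ is at the other endpoint of $\phi_0(e)$. This proves the claim.

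\smallskip
\noindent\textbf{Step 4.} \emph{Construction of the isometry.}

Consider the equivalence relation generated by $\sim$ on the disjoint union of the two sets of vertices. By Step 3, two equivalent vertices have the same number of half lines. They also have the same number of edges of a given length leading to a given class.

If $o$ is a vertex, then so is $o'$, and $o\sim o'$. Otherwise, by Step 2, $o$ and $o'$ lie at the same position on two edges of the same length. Stopping at the first visit to a vertex shows that the corresponding endpoints of these edges are related. We first map the vertex $o$, or its edge, accordingly.

We now extend the map away from $o$. Suppose that a vertex $u$ has been sent to an equivalent vertex $u'$, and that the edge from $u$ towards $o$, if there is one, has been sent to an edge of the same length with equivalent endpoints. Removing these two edges from the counts above, we can match the remaining edges at $u$ with those at $u'$, preserving lengths and classes of endpoints. By induction, we obtain an isometry from $G$ onto $G'$ which sends $o$ to $o'$. This proves Theorem \ref{iso}.\qed

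\end{document}
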